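\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Openness and Thimm's Trick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lane proved that a proper map $F$ constructed by Thimm's trick on a connected Hamiltonian $G$-manifold has convex image and connected fibres, and left undecided whether $F$ is open onto its image. We show that it need not be, and we determine exactly when it is. The image is always rational and locally polyhedral, and $F$ is open at a point if and only if the image lies in a cone computed from the $2$-jet of the momentum map there. The values over which openness fails form a union of open faces of codimension at least two.

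If the subalgebras span $\fg$, then $F$ is open on every Hamiltonian $G$-manifold where it is proper if and only if they are all ideals. If $F$ is completely integrable, then it is open if and only if it is smooth, and if and only if its image is Delzant.
\end{abstract}

\section{Introduction}

Suppose that a compact torus acts on a connected symplectic manifold, with a momentum map that is proper as a map to a convex set. Then the image of the momentum map is convex, its fibres are connected, and it is open as a map to its image \cite[Theorem 30]{kb}. For a compact connected group $G$ with proper momentum map $\Phi$, the same three properties hold for $s\circ\Phi$, where $s$ is the sweeping map onto a Weyl chamber \cite{kirwan,lmtw,sjamaar,knop}.

Work of Thimm \cite{thimm} and of Guillemin and Sternberg \cite{gs1} combines several such maps into one. Let $(M,\omega,\Phi)$ be a connected Hamiltonian $G$-manifold and let $H_1,\dots,H_d$ be closed connected subgroups of $G$ such that, for all $i$ and $j$,
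\begin{equation}\label{thimm}
[\fh_i,\fh_j]\subseteq\fh_i\quad\text{or}\quad[\fh_i,\fh_j]\subseteq\fh_j .
\end{equation}
Write $\Phi_j=\Phi|_{\fh_j}$. We call
\[
F=(s\circ\Phi_1,\dots,s\circ\Phi_d)\colon M\to\ft^*=\ft_1^*\oplus\dots\oplus\ft_d^*
\]
a \emph{Thimm map}. It is continuous, and on an open dense subset $\U$ it generates a Hamiltonian action of a torus $T'$. Gelfand--Zeitlin systems are the best known examples.

Lane \cite[Theorem 1]{lane} proved that if $F$ is proper, then $\U$ is a proper Hamiltonian $T'$-manifold, $F(M)$ is convex, and the fibres of $F$ are connected. For a chain of subalgebras ending in $\fg$ he also showed that $F(M)$ is locally polyhedral. In a remark following the proof of his theorem, he left undecided whether the third property, openness, holds on all of $M$. The purpose of this paper is to settle that question.

We say that $F$ is \emph{open at} $m$ if it maps every neighbourhood of $m$ onto a neighbourhood of $F(m)$ in $F(M)$, and \emph{open over} $u$ if it is open at every point of $F^{-1}(u)$. Let $C_m$ be the cone of all limits
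\begin{equation}\label{cone}
\lim_{t\to0}\frac{F(\gamma(t))-F(m)}{t^2},
\end{equation}
taken over the smooth curves $\gamma$ with $\gamma(0)=m$ for which the limit exists. Proposition \ref{jet} gives a formula for $C_m$ in terms of the $2$-jet of $\Phi$ at $m$.

\begin{theorem}\label{main}
Let $F$ be a Thimm map on a connected Hamiltonian $G$-manifold $M$, and let $\Delta=F(M)$. If $F$ is proper as a map to a convex subset of $\ft^*$, then
\begin{enumerate}
\item $\Delta$ is a convex, rational, locally polyhedral set and the fibres of $F$ are connected,
\item $F$ is open at $m$ if and only if $\Delta\subseteq F(m)+C_m$,
\item the set of values over which $F$ is not open is a union of open faces of $\Delta$ of codimension at least $2$, and
\item for every stratum $\tau$ of the Weyl chamber $\ft^*_+$, the restriction $F\colon F^{-1}(\tau)\to\Delta\cap\tau$ is open.
\end{enumerate}
\end{theorem}

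The convexity and connectedness in (1) follow by Lane's argument. Openness can fail in codimension exactly $2$ (Example \ref{spheres}), and it can fail at every point of a fibre (Example \ref{flags}).

We next classify the families of subalgebras for which Lane's question always has a positive answer. The sum of the $\fh_j$ is a subalgebra and $F$ depends only on its action, so it is natural to take this sum to be $\fg$.

\begin{theorem}\label{families}
Suppose that $\fh_1,\dots,\fh_d$ satisfy \eqref{thimm} and span $\fg$. The following are equivalent.
\begin{enumerate}
\item $F$ is open onto its image for every connected Hamiltonian $G$-manifold on which it is proper.
\item $F$ is open onto its image for every product of two coadjoint orbits.
\item Every $\fh_j$ is an ideal of $\fg$.
\end{enumerate}
\end{theorem}

In case (3), $F$ is $s\circ\Phi$ followed by an injective linear map. So the case previously known is the only one.

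For integrable systems, openness can be read from the image. Let $\overline T$ be the quotient of $T'$ that acts effectively on $\U$. We call $F$ \emph{completely integrable} if $\dim M=2\dim\overline T$.

\begin{theorem}\label{integrable}
In the setting of Theorem \ref{main}, suppose that $F$ is completely integrable. The following are equivalent.
\begin{enumerate}
\item $F$ is open onto its image.
\item $F$ is smooth, and hence is the momentum map of a toric action on $M$.
\item $\Delta$ is Delzant with respect to the weight lattice of $\overline T$.
\item Every fibre of $F$ is a torus.
\item For all $m$ and $j$, the commutator subgroup of the stabilizer of $\Phi_j(m)$ in $H_j$ fixes $m$.
\end{enumerate}
\end{theorem}

For instance, the Gelfand--Zeitlin system on a $U(n)$ coadjoint orbit is open only when the orbit is a point or a projective space (Example \ref{gz}).

The proofs rest on one construction. Although $F$ is not a momentum map on $M$, it is the restriction to a diagonal level set of the swept momentum map of a larger smooth manifold (Proposition \ref{double}). This makes the local normal form and Sjamaar's local convexity theorem available at the points where $F$ is not smooth. The construction is suggested by the use of $T^*K$ in branching problems \cite{bs,lane} and in symplectic contraction \cite{hmm}.

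The mechanism by which openness fails is the one that prevents $\Phi$ itself from being open, as in Knop's example of $T^*S^2$ \cite[Section 2]{knop}; see also \cite{mt}. Non-toric Gelfand--Zeitlin fibres were described in \cite{cko,bmz,lane2}. Carlson and Lane \cite{cl} expressed them as biquotients and gave a weak local normal form around them. Our local model involves a biquotient of the same kind, for arbitrary $M$ and arbitrary families satisfying \eqref{thimm}.

Section 2 collects the results on Hamiltonian actions that we use. Section 3 constructs the local model and proves Theorem \ref{main}. Theorems \ref{families} and \ref{integrable} are proved in Sections 4 and 5, and Section 6 contains examples.

\section{Hamiltonian Group Actions}

\subsection{Basic definitions}

Let $K$ be a compact connected Lie group with Weyl chamber $\ft_+^*$. We write $k\xi$ for the coadjoint action, and we use an invariant inner product to regard duals of subalgebras as subspaces of $\fk^*$. The sweeping map $s\colon\fk^*\to\ft^*_+$ sends $\xi$ to the point of $K\xi\cap\ft^*_+$. The \emph{strata} of $\ft_+^*$ are its relatively open faces.

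Let $u\in\ft_+^*$ have stabilizer $L$. The stratum of $u$ spans the space $\fz^*$ of $L$-fixed vectors in $\fl^*$. Let $s_L$ be the sweeping map of $L$, for the chamber containing $\ft_+^*$. It is positively homogeneous, it preserves norms, and it commutes with translation by $\fz^*$. If $s_L(\zeta)\in\fz^*$, then $\zeta=s_L(\zeta)$. For a small ball $B$ about $0$ in $\fl^*$, the map $K\times_L(u+B)\to\fk^*$ is an open embedding, and
\begin{equation}\label{slice}
s(u+\zeta)=u+s_L(\zeta)\qquad(\zeta\in B).
\end{equation}

For a convex set $\Delta$ and $u\in\Delta$, put
\[
\Delta_u=\R_{\geq0}(\Delta-u),\qquad\Lambda_u=\Delta_u\cap(-\Delta_u).
\]
The set $\Delta$ is \emph{rational locally polyhedral} if each $\Delta_u$ is a rational polyhedral cone and $\Delta$ agrees with $u+\Delta_u$ near $u$. The open face of $\Delta$ through $u$ then agrees with $u+\Lambda_u$ near $u$. Such a set is \emph{Delzant} if each $\Delta_u$ equals $\R^r\times\R_{\geq0}^c$ in some basis of the weight lattice.

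\subsection{Local properties of momentum maps}

Let $(P,\mu)$ be a Hamiltonian $K$-manifold, with no properness assumption, and let $p\in P$. Put $\beta=\mu(p)$ and $S=K_p$. The symplectic slice $W$ at $p$ is a unitary representation of $S$, with quadratic momentum map $\mu_W$.

\begin{theorem}[Local normal form \cite{gs2,marle}]\label{mgs}
An invariant neighbourhood of $Kp$ is equivariantly diffeomorphic to a neighbourhood of the orbit of $[e,0,0]$ in
\[
\{(k,\eta,w)\in K\times\fk_\beta^*\times W:\ \eta|_{\fs}=\mu_W(w)\}/S,
\]
where $a\in S$ acts by $(ka^{-1},a\eta,aw)$. Under this diffeomorphism $p=[e,0,0]$ and $\mu[k,\eta,w]=k(\beta+\eta)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.5]{sjamaar}; see \cite[Theorem 2.3]{knop}}]\label{sj}
Let $\psi=s\circ\mu$. There is a rational polyhedral convex cone $\Gamma_p$ such that $\psi$ maps every sufficiently small invariant neighbourhood of $Kp$ onto a neighbourhood of $\psi(p)$ in $\psi(p)+\Gamma_p$. The cone $\Gamma_p$ is constant on each connected component of a fibre of $\psi$.
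\end{theorem}

Near $Kp$, the reduced space $\mu^{-1}(K\beta)/K$ is $\mu_W^{-1}(0)/S$. We call $Kp$ \emph{principal} if the orbit type is constant near $Kp$ in the reduced space, that is, if $\mu_W^{-1}(0)=W^S$.

\begin{theorem}[{\cite[Theorem 5.9 and Remark 5.10]{sl}}]\label{principal}
In a connected reduced space, the principal orbits form a connected open dense subset.
\end{theorem}

\begin{lemma}\label{linear}
Let $W$ be a unitary representation of a compact group $S$.
\begin{enumerate}[(a)]
\item $\mu_W(W)$ is a closed cone, and $\mu_W$ is open at $0$ as a map to this cone.
\item Let $\eta$ be $S$-fixed with $\pm\eta\in\mu_W(W)$. Then $\mu_W(W)+\eta=\mu_W(W)$. If moreover $\mu_W^{-1}(0)=W^S$, then $\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{sj} to the identity component $S^0$ at $0\in W$. By homogeneity $\mu_W(W)=S^0\cdot\Gamma_0$, and (a) follows. In (b) the convex cone $\Gamma_0$ contains $\pm\eta$, so $\Gamma_0+\eta=\Gamma_0$.

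Suppose that $\eta\neq0$, and let $W'=(W^S)^\perp$. The momentum polytope of $\mathbb P(W')$ contains positive multiples of $\eta$ and of $-\eta$. It is convex \cite{kirwan}, so it contains $0$. Hence $\mu_W$ vanishes at a non-zero vector of $W'$.
\end{proof}

\section{Thimm's Trick}

\subsection{Thimm maps}

Let $K$ be $H_1\times\dots\times H_d$, or a finite cover of it, and put
\[
\phi=(\Phi_1,\dots,\Phi_d)\colon M\to\fk^*,
\]
so that $F=s\circ\phi$. In general $K$ does not act on $M$. We use the following facts from \cite[Sections 2 and 3]{lane}, which need no properness. There is a stratum $\sigma$ of $\ft_+^*$ such that $\U=F^{-1}(\sigma)$ is open, dense and connected. On $\U$ the map $F$ is smooth and generates a Hamiltonian action of a torus $T'$.

A different choice of maximal torus and chamber changes $F$ by a linear isomorphism. When we work near a point $m$, we shall therefore assume that $\phi(m)=F(m)=u$, and we write $L=K_u$. Put
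\[
\fn=\{X\in\fl:\ d\langle\phi,X\rangle_m=0\},\qquad
V_m=\{v\in T_mM:\ d\phi_m(v)|_{\fl}=0\}.
\]
Thus $X=(X_1,\dots,X_d)\in\fl$ lies in $\fn$ exactly when $X_1+\dots+X_d\in\fg_m$. For $v\in V_m$ there is a unique $Z\in\fl^\perp$ with $d\phi_m(v)=\operatorname{ad}_Z^*u$. Define a quadratic map $Q\colon V_m\to\fn^*$ by
\[
\langle Q(v),X\rangle=\tfrac12\operatorname{Hess}_m\langle\phi,X\rangle(v,v)-\tfrac12\langle u,[Z,[Z,X]]\rangle .
\]

\begin{proposition}\label{jet}
$C_m=\{s_L(\zeta):\ \zeta\in\fl^*,\ \zeta|_{\fn}\in Q(V_m)\}$.
\end{proposition}

\begin{proof}
Near $m$, write $\phi=\exp(\widetilde Z)(u+\Psi)$, with smooth maps $\widetilde Z$ into $\fl^\perp$ and $\Psi$ into $\fl^*$ that vanish at $m$. Then $F=u+s_L\circ\Psi$ by \eqref{slice}. The differential $d\Psi_m=d\phi_m|_\fl$ has kernel $V_m$, and its image is the annihilator of $\fn$.

In a chart, let $\gamma(t)=tv+t^2v'+O(t^3)$. The limit \eqref{cone} exists exactly when $v\in V_m$, and it then equals
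\[
s_L\big(d\Psi_m(v')+\tfrac12d^2\Psi_m(v,v)\big).
\]
Expanding $\Psi=\exp(-\widetilde Z)\phi-u$ to second order gives $\tfrac12d^2\Psi_m(v,v)|_\fn=Q(v)$.
\end{proof}

We call the family $H_1,\dots,H_d$ \emph{ordered} if $H_j$ normalizes $H_i$ whenever $i<j$. A decreasing chain is an example.

\begin{lemma}\label{order}
Let $\fa_1,\dots,\fa_N$ be the distinct simple ideals of the $\fh_j$, and let $\fa_{N+1}$ be the sum of their centres. With a suitable numbering of the simple ideals, $\fa_1,\dots,\fa_{N+1}$ is an ordered family. The map $F$ is the Thimm map of this family followed by an injective rational linear map.
\end{lemma}

\begin{proof}
If $H_j$ normalizes $H_i$, it acts on $\fh_i$ by inner automorphisms. So it preserves each simple ideal and fixes the centre. It follows that $\fa_{N+1}$ is the Lie algebra of a torus, that it normalizes every $\fa_i$, and that of any two simple ideals one normalizes the other.

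Fix an invariant inner product on $\fg$. On a simple subalgebra $\fa$ it equals $-\kappa(\fa)$ times the Killing form of $\fa$, with $\kappa(\fa)>0$. Suppose that a simple subalgebra $\fb\neq\fa$ normalizes $\fa$ but does not centralize it. Then $\fb$ lies in the orthogonal sum of $\fa$ and its centralizer, and the orthogonal projection $\fb\to\fa$ is an injective homomorphism. Either $\dim\fb<\dim\fa$, or the projection is an isomorphism that shortens vectors, in which case $\kappa(\fb)>\kappa(\fa)$. So it suffices to number the simple ideals by decreasing dimension, and by increasing $\kappa$ within each dimension.

Finally, the sweeping map of $\fh_j$ is the product of the sweeping maps of its simple ideals and the identity on its centre.
\end{proof}

This replacement does not affect the hypotheses or conclusions of Theorems \ref{main} and \ref{integrable}. From now on we assume that the family is ordered.

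\subsection{The double}

\begin{proposition}\label{double}
For a suitable finite cover $K$ of $H_1\times\dots\times H_d$, there are a Hamiltonian $K\times K$-manifold $P$, with momentum map $\mu=(\mu',\mu'')$, and a smooth map $\iota\colon M\to P$ such that
\begin{enumerate}[(a)]
\item $\mu\circ\iota=(\phi,-\phi)$, and
\item $(k,x)\mapsto(k,k)\iota(x)$ is a diffeomorphism from $K\times M$ onto the submanifold $D=\{\mu'+\mu''=0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The product $G_i=H_i\cdots H_d$ is a compact connected group in which $H_i$ is normal. Put $G_{d+1}=\{e\}$. We construct inductively a manifold $P_i$ and a map $\iota_i\colon M\to P_i$ that satisfy (a) and (b) for the first $i$ subgroups, with level set $D_i$. In addition, $P_i$ will carry a commuting Hamiltonian action of a finite cover of $G_{i+1}$, whose momentum map $\chi_i$ satisfies $\chi_i\circ\iota_i=\Phi|_{\fg_{i+1}}$. We start with $P_0=M$ and finish with $P=P_d$.

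Suppose that $P_{i-1}$ is given. Passing to a further finite cover, write the cover of $G_i$ as $K_i\times J_i$, where $K_i$ covers $H_i$. On $T^*K_i=K_i\times\fh_i^*$ there are commuting actions
\[
\mathcal L_b(a,\eta)=(ba,\eta),\qquad\mathcal R_b(a,\eta)=(ab^{-1},b\eta),
\]
with momentum maps $-a\eta$ and $\eta$. Put
\[
P_i=P_{i-1}\times T^*K_i,\qquad\iota_i(x)=(\iota_{i-1}(x),e,\Phi_i(x)).
\]
Let the first copy of $K_i$ act on $P_{i-1}$ and let the second copy act by $\mathcal L$. The new components of $\mu'$ and $\mu''$ are $\chi_{i-1}|_{\fh_i}$ and $-a\eta$, which gives (a).

Define a new action of $K_i\times J_i$ on $P_i$ by letting $K_i$ act by $\mathcal R$ and $J_i$ act on $P_{i-1}$. It commutes with the other actions. Its momentum map $(\eta,\chi_{i-1}|_{\mathfrak j_i})$ pulls back under $\iota_i$ to $\Phi|_{\fg_i}$. Restricting this action to the connected subgroup that covers $G_{i+1}$ gives $\chi_i$.

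For (b), note that
\[
D_i=\{(p,a,\eta):\ p\in D_{i-1},\ \chi_{i-1}(p)|_{\fh_i}=a\eta\}.
\]
The diagonal copy of $K_i$ preserves $D_i$ and acts on the coordinate $a$ by left translation. The slice $\{a=e\}$ is the graph of $\chi_{i-1}|_{\fh_i}$ over $D_{i-1}$. Since $\chi_{i-1}$ is invariant under the groups already constructed, (b) for $P_i$ follows from (b) for $P_{i-1}$.
\end{proof}

Write $x\sim x'$ if $\iota(x)$ and $\iota(x')$ lie in the same $K\times K$-orbit. The map $F$ is constant on the equivalence classes, which we simply call \emph{classes}.

Let $\psi$ be $\mu$ followed by the sweeping map onto the chamber $\ft_+^*\times(-\ft_+^*)$. An orbit on which $\psi=(\lambda,-\lambda)$ meets $D$, and therefore meets $\iota(M)$. Hence, for every invariant subset $\mathcal V\subseteq P$,
\begin{equation}\label{diagonal}
F(\iota^{-1}(\mathcal V))=\{\lambda:\ (\lambda,-\lambda)\in\psi(\mathcal V)\}.
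\end{equation}
If $F^{-1}(u)$ is compact, then $\iota$ identifies $F^{-1}(u)/{\sim}$ with the reduced space of $P$ at $(u,-u)$.

\subsection{The local model}

Fix $m$ with $\phi(m)=u\in\ft_+^*$. Let $S\subseteq L\times L$ be the stabilizer of $\iota(m)$, let $\rho_1,\rho_2\colon S\to L$ be the projections, and let $W$ be the symplectic slice at $\iota(m)$. For $l\in L$ put
\[
\delta_l=\rho_1-\operatorname{Ad}_{l^{-1}}\circ\rho_2\colon\fs\to\fl .
\]
Define
\[
E=\{(l,\zeta,w)\in L\times\fl^*\times W:\ \delta_l^*\zeta=\mu_W(w)\}/S,\qquad f[l,\zeta,w]=s_L(\zeta),
\]
where $a\in S$ acts by $(\rho_2(a)l\rho_1(a)^{-1},\rho_1(a)\zeta,aw)$. The scaling $[l,t^2\zeta,tw]$ preserves $E$ and multiplies $f$ by $t^2$. Let $Y=\{[l,0,0]\}=L/S$.

\begin{proposition}\label{model}
\begin{enumerate}[(a)]
\item $S$ acts freely on $L$, and $E\to Y$ is isomorphic to the vector bundle $T^*Y\oplus(L\times_SW)$.
\item A neighbourhood of $Y$ in $E$ is diffeomorphic to an open subset of $M$, in such a way that $[e,0,0]=m$ and $F=u+f$. The class of $m$ is $Y$. More generally, for $z\in\fz^*$ the class of $[e,z,w]$ is $\{[l,z,w]:l\in L\}$.
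\item $\delta_e(\fs)=\fn$. In particular $\dim Y=\dim\fl/\fn$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{mgs}, the points of $P$ near the orbit of $\iota(m)$ have the form $[(k_1,k_2),(\zeta_1,-\zeta_2),w]$, where
\[
\rho_1^*\zeta_1-\rho_2^*\zeta_2=\mu_W(w),\qquad\mu'=k_1(u+\zeta_1),\qquad\mu''=-k_2(u+\zeta_2).
\]
Since $\zeta_1$ and $\zeta_2$ are small, such a point lies in $D$ exactly when $l=k_2^{-1}k_1$ lies in $L$ and $\zeta_2=l\zeta_1$. So $D$ is described locally by $(k_1,l,\zeta,w)$ modulo $S$, with $\zeta=\zeta_1$ and $\delta_l^*\zeta=\mu_W(w)$. The diagonal copy of $K$ acts by left translation on $k_1$. Since $M=D/K$, this and \eqref{slice} give (b).

If $a\in S$ fixes $l$, then $(\rho_1(a),\rho_1(a))$ fixes the point $[(e,l^{-1}),0,0]$ of $D$. The diagonal acts freely on $D$, so $\rho_1(a)=e$, and then $\rho_2(a)=e$. In the left trivialization, the tangent space to the $S$-orbit of $l$ is $\delta_l(\fs)$. Thus $\delta_l$ is injective and $T^*_{[l]}Y=\ker\delta_l^*$. Replacing $\zeta$ by its orthogonal projection to $\ker\delta_l^*$ gives the isomorphism in (a).

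For (c), lift $\iota$ near $m$ to a smooth map $(k_1,l,\zeta,w)$ with $k_1(m)=l(m)=e$. Then $\phi=k_1(u+\zeta)$, so $d\phi_m|_\fl=d\zeta_m$. The manifold $\{\delta_l^*\zeta=\mu_W(w)\}$ has tangent space $\fl\times\ker\delta_e^*\times W$ at $(e,0,0)$. The map $(l,\zeta,w)$ is a local section of its quotient by $S$, and $\zeta$ vanishes on the $S$-orbit of $(e,0,0)$. Hence the image of $d\zeta_m$ is $\ker\delta_e^*$. Taking annihilators gives (c).
\end{proof}

\subsection{Convexity and openness}

We are now ready for the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(1) We first follow Lane's argument. Let $\mathcal C$ be a convex set such that $F\colon M\to\mathcal C$ is proper, and hence closed. Then $F|_\U$ is proper as a map to $\mathcal C\cap\sigma$. By \cite[Theorem 30]{kb} it has convex image and connected fibres, and it is open onto its image. The set $\Delta$ is the closure of $F(\U)$ in $\mathcal C$, so it is convex.

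For an open ball $B$, the set $\U\cap F^{-1}(B)$ is connected, and it is dense in $F^{-1}(B)$. So $F^{-1}(B)$ is connected. The compact set $F^{-1}(u)$ has a neighbourhood basis of such sets, so it is connected too.

By Theorem \ref{sj}, the cone $\Gamma_p$ is the same at all points $p$ of the connected set $\iota(F^{-1}(u))$. Put $\Gamma=\{\lambda:(\lambda,-\lambda)\in\Gamma_p\}$, which is a rational polyhedral cone. By \eqref{diagonal},
\begin{equation}\label{classes}
\parbox{0.82\textwidth}{$F$ maps every sufficiently small neighbourhood of a class in $F^{-1}(u)$ onto a neighbourhood of $u$ in $u+\Gamma$.}
\end{equation}
Choose one such neighbourhood for each class. Their union contains $F^{-1}(B)$ for some ball $B$ about $u$. Thus $\Delta$ agrees with $u+\Gamma$ near $u$, and $\Gamma=\Delta_u$.

\medskip
\noindent(2) Work in the model at $m$. For $l\in L$ let
\[
C(l)=\{s_L(\zeta):\ \delta_l^*\zeta\in\mu_W(W)\}
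\]
be the image under $f$ of the fibre of $E$ over $[l]$. By \eqref{classes} and homogeneity, $\Delta_u=f(E)$ is the union of the cones $C(l)$. Since $s_L$ preserves norms, Lemma \ref{linear}(a) has two consequences.
\begin{enumerate}[(A)]
\item If $l_i\to l$, $\lambda_i\in C(l_i)$ and $\lambda_i\to\lambda$, then $\lambda\in C(l)$.
\item The image under $f$ of any neighbourhood of $[l,0,0]$ contains a neighbourhood of $0$ in $C(l)$.
\end{enumerate}
By (A), every limit \eqref{cone} lies in $C(e)$. The curves $[e,t^2\zeta,tw]$ realize every element of $C(e)$. So $C_m=C(e)$.

If $C(l)=\Delta_u$, then $F$ is open at $[l,0,0]$ by (B). Suppose instead that $\lambda\in\Delta_u\setminus C(l)$. By (A) there is an open neighbourhood $O$ of $l$ such that $\lambda\notin C(l')$ for all $l'\in O$. On the open set $\{[l',\zeta,w]:l'\in O\}$ the map $F$ omits the values $u+t\lambda$ for $t>0$, and these lie in $\Delta$ for small $t$. Therefore
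\begin{equation}\label{bad}
\parbox{0.82\textwidth}{if $C(l)\neq\Delta_u$, then $F$ is not open at $[l,0,w]$ for any sufficiently small $w\in\mu_W^{-1}(0)$.}
\end{equation}
Taking $l=e$ and $w=0$ proves (2).

\medskip
\noindent(4) For $z\in\fz^*$, the vector $\delta_l^*z$ is $S$-fixed and does not depend on $l$. Also $s_L^{-1}(z)=\{z\}$. Hence
\begin{equation}\label{central}
\Delta_u\cap\fz^*\subseteq C(l)\quad\text{for all }l .
\end{equation}
The stratum $\tau$ of $u$ spans $\fz^*$, so $\Delta\cap\tau\subseteq u+C(e)$. Now (B) gives (4).

\medskip
\noindent(3) Write $\Lambda=\Lambda_u$. The largest subspace of the chamber $s_L(\fl^*)$ is $\fz^*$, so $\Lambda\subseteq\fz^*$. For $z\in\Lambda$ we have $\pm\delta_l^*z\in\mu_W(W)$ by \eqref{central}. Lemma \ref{linear}(b) then shows that every $C(l)$ is invariant under translation by $\Lambda$.

If $\Delta_u=\Lambda$, then $C(e)=\Delta_u$ by \eqref{central}. Suppose that $\Lambda$ has codimension one in $\Delta_u$, so that $\Delta_u$ is a half-space. Since $\U$ is dense and $F|_\U$ is open onto its image, no neighbourhood of $m$ is mapped into $u+\Lambda$. So there are $l_i\to e$ with $C(l_i)\not\subseteq\Lambda$. These cones are $\Lambda$-invariant, so they equal $\Delta_u$, and $C(e)=\Delta_u$ by (A). Thus $F$ is open over all faces of codimension at most one.

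It remains to show that openness over $u$ depends only on the open face containing $u$. Call a class \emph{good} if $F$ is open at all its points. By \eqref{bad}, the classes that are not good form an open subset of the connected reduced space $R_u=F^{-1}(u)/{\sim}$.

Choose $m$ so that its class is principal. Then $\delta_l^*\Lambda=0$ by Lemma \ref{linear}(b). For $z\in\Lambda$ and $w_0\in W^S$, the translation
\[
[l,\zeta,w]\mapsto[l,\zeta+z,w+w_0]
\]
is therefore a diffeomorphism of $E$ that adds $z$ to $f$. The classes near $Y$ that lie over $u+\Lambda$ are exactly the translates $Y_{z,w_0}$ of $Y$. So either all of them are good or none is.

Taking $z=0$, we see that goodness is locally constant on the principal part of $R_u$. That part is connected and dense by Theorem \ref{principal}. Hence $F$ is open over $u$ if and only if any one principal class in $R_u$ is good. For small $z\in\Lambda$, the classes $Y_{z,w_0}$ form a non-empty open subset of $R_{u+z}$, so one of them is principal. Thus $F$ is open over $u+z$ if and only if it is open over $u$. Open faces are connected, so (3) follows.
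\end{proof}

\begin{remark}
By \eqref{classes}, the induced map $M/{\sim}\to\Delta$ is always open. This is the analogue for Thimm maps of the fact that a proper momentum map sends invariant open sets to relatively open sets.
\end{remark}

\section{Subalgebras with open Thimm maps}

In this section $T_G$ is a maximal torus of $G$. We use a standard fact about coadjoint orbits. If $\lambda\in\ft_G^*$ and $X\in\ft_G$ are dominant, then the maximum of $\langle\,\cdot\,,X\rangle$ on $G\lambda$ is $\langle\lambda,X\rangle$, and it is attained exactly on $G_X\lambda$.

\begin{proof}[Proof of Theorem \ref{families}]
If (3) holds, then $F$ is $s\circ\Phi$ followed by an injective linear map, and (1) follows from \cite[Theorems 2.2 and 4.2]{knop}. Clearly (1) implies (2). We assume that (3) fails and construct a counterexample to (2).

The members of the ordered family of Lemma \ref{order} do not all commute, since otherwise every $\fh_j$ would be an ideal. Let $\fa$ be the first member that fails to commute with some other member $\fb$. The earlier members centralize $\fa$ and the later ones normalize it, so $\fa$ is a simple ideal of $\fg$. The algebra $\fb\neq\fa$ is simple or abelian. Let $B$ be its group, with maximal torus $T_B\subseteq T_G$. A linear map on a polytope is open onto its image. So it suffices to find a product of two orbits on which
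\[
F'=(s\circ\Phi|_\fa,\ s\circ\Phi|_\fb)
\]
is not open onto its image.

Choose $X\in\ft_B$ such that every root of $\fg$ that vanishes on $X$ vanishes on $\ft_B$. Choose a chamber for $G$ in which $X$ is dominant.

\smallskip
\emph{There is a simple root $\alpha$ of $\fa$ such that $\alpha(X)>0$ and $\alpha^\vee$ is not proportional to a coroot of $\fb$.} Let $I$ be the set of simple roots of $\fa$ that are positive on $X$. It is non-empty, for otherwise $\ft_B$, and hence $\fb$, would centralize $\fa$. Suppose that the coroots of all roots in $I$ are proportional to coroots of $\fb$. The other simple roots of $\fa$ vanish on $\ft_B$, so they are orthogonal to $I$. As $\fa$ is simple, there are no others. Then $\fb$ is simple and meets the ideal $\fa$ non-trivially, so $\fb\subseteq\fa$. Moreover $\fb$ has full rank in $\fa$ and contains all its simple root spaces. This gives $\fb=\fa$, a contradiction.

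\smallskip
Choose a dominant $\xi$ that is orthogonal to $\alpha^\vee$, to no other simple coroot of $\fg$, and to no coroot of $\fb$. Then $G_\xi$ has roots $\pm\alpha$, and $\xi|_\fb$ has stabilizer $T_B$ in $B$. Let $\varpi\in\fa^*$ be the fundamental weight of $\alpha$. For small $c>0$ put
\[
\nu=c\varpi,\qquad\lambda=\xi-c\varpi+c\alpha,\qquad M=G\lambda\times G\nu .
\]
Both $\lambda$ and $\nu$ are dominant, and $\Phi(x_1,x_2)=x_1+x_2$. The point $m=(\lambda,\nu-c\alpha)$ of $M$ is fixed by $T_G$, and $\Phi(m)=\xi$.

Let $\Sigma$ be the sphere through $c\alpha/2$ in the dual of the root subalgebra $\mathfrak{su}(2)_\alpha$. Then
\[
G_\xi\lambda=\lambda_0+\Sigma,\qquad G_\xi\nu=\nu_0+\Sigma,
\]
where $\lambda_0$ and $\nu_0$ are orthogonal to $\alpha$ and $\lambda_0+\nu_0=\xi$. In particular, the dominant vector $\xi_\varepsilon=\xi+\varepsilon\alpha$ lies in $\Phi(M)$ for small $\varepsilon>0$.

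Suppose that $x_1+x_2=\xi_\varepsilon$. Since $(\xi_\varepsilon,\xi)=(\lambda+\nu,\xi)$, both $x_1$ and $x_2$ maximize the inner product with $\xi$ on their orbits. So $x_1\in\lambda_0+\Sigma$ and $x_2\in\nu_0+\Sigma$. Two vectors of equal length with sum $\varepsilon\alpha$ have the same component along $\alpha$. Therefore
\begin{equation}\label{equator}
\langle x_1,\alpha^\vee\rangle=\varepsilon\quad\text{on }\Phi^{-1}(\xi_\varepsilon).
\end{equation}

Now assume that $F'$ is open at $m$. Let $\varepsilon_i\downarrow0$ and write $\xi_i=\xi_{\varepsilon_i}$. Then there are points $m_i\to m$ at which $F'$ takes the value that it takes on $\Phi^{-1}(\xi_i)$. Since $\nu\in\fa^*$, the component of $\Phi$ in the complementary ideal stays in a fixed orbit. Hence $\Phi(m_i)\in G\xi_i$. Also $\Phi(m_i)|_\fb=b_i(\xi_i|_\fb)$ for some $b_i\in B$. Then $b_i^{-1}\Phi(m_i)$ maximizes $\langle\,\cdot\,,X\rangle$ on $G\xi_i$, so
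\[
\Phi(m_i)=b_ig_i\xi_i\quad\text{with }g_i\in G_X .
\]
Pass to a subsequence along which $b_i\to b$ and $g_i\to g$. The element $b$ fixes $\xi|_\fb$, so $b\in T_B$. Then $g\in G_X\cap G_\xi$, and this group is $T_G$ because $\alpha(X)\neq0$. So the points $(b_ig_i)^{-1}m_i\in\Phi^{-1}(\xi_i)$ converge to $m$. By \eqref{equator}, $\langle\lambda,\alpha^\vee\rangle=0$. But $\langle\lambda,\alpha^\vee\rangle=c$.
\end{proof}

\section{Completely integrable Thimm maps}

\subsection{Smoothness of the sweeping map}

The first lemma does not use integrability.

\begin{lemma}\label{smooth}
Let $(M,\omega,\Phi)$ be a Hamiltonian $H$-manifold, with $H$ compact and connected. Suppose that, for all $x$ in an open set $O$, the commutator subgroup of $H_{\Phi(x)}$ fixes $x$. Then $s\circ\Phi$ is smooth on $O$.
\end{lemma}

\begin{proof}
We may assume that $O$ is invariant, and work near a point $x$ with $\Phi(x)$ dominant. By the symplectic cross-section theorem (see \cite{lmtw}) and \eqref{slice}, we may replace $H$ by $H_{\Phi(x)}$. The central part of the momentum map is smooth, so we may then replace $H$ by its commutator subgroup, which fixes $x$. By the equivariant Darboux theorem we are reduced to a unitary representation $V$ of a semisimple group. By homogeneity the hypothesis holds on all of $V$.

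Let $v,v'$ be weight vectors whose weights satisfy $\langle\nu,\alpha^\vee\rangle>0>\langle\nu',\alpha^\vee\rangle$ for some root $\alpha$. We claim that $\nu-\nu'$ is a root and that $v,v'$ do not lie in orthogonal subrepresentations. Otherwise $\mu_V(av+bv')$ is a fixed multiple of $a^2|v|^2\nu+b^2|v'|^2\nu'$. For suitable $a,b>0$ this is orthogonal to $\alpha^\vee$. The hypothesis then says that $\alpha^\vee$ annihilates $av+bv'$, which is false.

Decompose $V$ orthogonally into irreducible summands. By the claim, each simple factor acts non-trivially on at most one summand. Let $\lambda\neq0$ be the highest weight of a summand and let $-\lambda^*$ be its lowest weight. By the claim again, $\lambda+\lambda^*$ is a root. So only one simple factor acts on this summand, and $\lambda+\lambda^*$ is a dominant root that is not a fundamental weight.

The only such roots are $\varpi_1+\varpi_n$ in type $A_n$ and $2\varpi_1$ in type $C_n$. Hence the summand is the standard representation of $SU(n+1)$, its dual, or the standard representation of $Sp(n)$. In each case the group acts transitively on the unit sphere. Thus $s\circ\mu_V(v)=\sum_i|v_i|^2\lambda_i$, where the $v_i$ are the components of $v$ and the $\lambda_i$ are fixed vectors.
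\end{proof}

\subsection{Fibres}

For the rest of this section, $F$ is as in Theorem \ref{integrable}, and $n=\dim\overline T=\dim\Delta=\frac12\dim M$. In the model at $m$, put
\[
r=\dim\Lambda_u,\qquad y=\dim\big(([\fl,\fl]+\fn)/\fn\big).
\]
Thus $y=0$ exactly when condition (5) of Theorem \ref{integrable} holds at $m$.

\begin{lemma}\label{fibres}
We have $F^{-1}(u)=Y$ and $\mu_W^{-1}(0)=\{0\}$. The manifold $Y$ fibres over an $r$-dimensional torus. The fibre $Y_0$ is a closed connected $y$-manifold with finite fundamental group, and its conormal space at every point is $\Lambda_u$. In particular, $y$ depends only on $u$, and $y\neq1$.
\end{lemma}

\begin{proof}
Let $u'\in F(\U)$ be a regular value of $F|_\U$, regarded as a map to the affine span of $\Delta$. Such values are dense in $\Delta$, and $F^{-1}(u')$ is a connected $n$-manifold. At its points $dF=d\phi|_\fl$ has rank $n$. By Proposition \ref{model}(c), the classes in it are closed submanifolds of dimension $n$. So $F^{-1}(u')$ is a single class.

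Two distinct classes in $F^{-1}(u)$ would have disjoint neighbourhoods that are unions of classes. By \eqref{classes}, both neighbourhoods would meet a fibre $F^{-1}(u')$ of the above kind, which is impossible. Hence $F^{-1}(u)=Y$, and so $\mu_W^{-1}(0)=\{0\}$. By Lemma \ref{linear}(b) and Proposition \ref{model}(c), $\Lambda_u=\fz^*\cap\ker\delta_e^*$ is the annihilator of $[\fl,\fl]+\fn$.

The map $a\mapsto\rho_2(a)\rho_1(a)^{-1}$ induces a homomorphism $S\to L/[L,L]$. Its cokernel is a torus of dimension $r$, onto which $Y=L/S$ submerses. Each fibre is the quotient of a coset of the compact connected semisimple group $[L,L]$ by a free action of the kernel of this homomorphism. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integrable}]
Lemma \ref{smooth} shows that (5) implies (2). If $F$ is smooth, its Hamiltonian flows commute and preserve its compact fibres. By density they extend the action of $\overline T$ from $\U$ to $M$. Then $M$ is a toric manifold whose momentum map is proper as a map to a convex set, and (1), (3) and (4) are standard \cite{kb,kl}.

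If $Y$ is a torus, the homotopy sequence of the fibration in Lemma \ref{fibres} shows that $Y_0$ is contractible, and hence a point. So (4) implies (5).

We now assume that (5) fails, and show that (1) and (3) fail. Among the values $u$ with $y>0$, choose one for which $r$ is maximal. Put $\Lambda=\Lambda_u$ and $c=n-r$. By Proposition \ref{model}(a),
\[
2n=2(r+y)+\dim W,\qquad\text{so}\qquad c\geq y\geq2 .
\]
Since $\mu_W^{-1}(0)=\{0\}$, the map $f$ is proper. For a small ball $B$ about $u$, the model therefore identifies $F^{-1}(B)$ with $f^{-1}(B-u)$. The points of $\Delta\cap B$ outside $u+\Lambda$ lie in open faces of dimension greater than $r$, so $y=0$ over them.

\smallskip
\emph{Condition (1) fails.} Choose $u'\in\Delta\cap B$ in an open face of dimension $r+1$. By Lemma \ref{fibres}, $F^{-1}(u')$ is a submanifold of dimension $r+1$, while $\dim Y\geq r+2$. So the projection $E\to Y$ does not map $F^{-1}(u')$ onto $Y$. This means that $u'-u\notin C(l)$ for some $l$, and $F$ is not open by \eqref{bad}.

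\smallskip
\emph{Condition (3) fails.} Suppose that $\Delta$ is Delzant, and let $M_0$ be the preimage of the convex set $\Delta_0=(\Delta\cap B)\setminus(u+\Lambda)$. By Lemma \ref{smooth}, $F$ is smooth on $M_0$. As above, $M_0$ is then a connected toric $\overline T$-manifold whose momentum map is proper onto $\Delta_0$. Such manifolds are determined by their momentum images \cite[Theorem 1.3]{kl}. Comparing with $T^*(S^1)^r\times\mathbb C^c$, we obtain a homotopy equivalence
\[
M_0\simeq(S^1)^r\times S^{2c-1}.
\]

On the other hand, $f^{-1}(\Lambda)=\{[l,z,0]:z\in\Lambda\}$ is a subbundle of the vector bundle $E\to Y$. Let $\mathcal N$ be the quotient bundle. It has rank $q=y+\dim W$, and
\[
\mathcal N|_{Y_0}\cong T^*Y_0\oplus(L\times_SW)|_{Y_0}.
\]
By scaling, $M_0$ is homotopy equivalent to $E\setminus f^{-1}(\Lambda)$, and hence to the sphere bundle $S(\mathcal N)$.

The manifold $S(\mathcal N)$ fibres over an $r$-dimensional torus with connected fibre $\Sigma=S(\mathcal N|_{Y_0})$. The induced map of fundamental groups is a surjection $\mathbb Z^r\to\mathbb Z^r$, so it is an isomorphism. Therefore $\Sigma$ is homotopy equivalent to the universal cover of $S(\mathcal N)$, that is, to $S^{2c-1}$. In particular $Y_0$ is simply connected.

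For $0<i\leq y$ we have $H^i(\Sigma;\mathbb Z)=0$, because $y\leq c<2c-1$. By the Gysin sequence, multiplication by the Euler class maps $H^{i-q}(Y_0;\mathbb Z)$ onto $H^i(Y_0;\mathbb Z)$ in this range. Since $q\geq y$ and $H^y(Y_0;\mathbb Z)=\mathbb Z$, this forces $q=y$ and $W=0$. It also shows that $Y_0$ is a homology sphere and that the Euler class of $T^*Y_0$ generates $H^y(Y_0;\mathbb Z)$. So $\chi(Y_0)=\pm1$. But a homology sphere has Euler characteristic $0$ or $2$.
\end{proof}

\section{Examples}

The first example shows that the bound in Theorem \ref{main}(3) is sharp.

\begin{example}[A product of spheres]\label{spheres}
Let $SO(3)$ act diagonally on the product $S^2\times S^2$ of unit spheres, and use the subalgebras $\mathfrak{so}(2)\subseteq\mathfrak{so}(3)$. Then
\[
F(x,x')=(x_3+x_3',\,|x+x'|),\qquad\Delta=\{(a,b):|a|\leq b\leq2\}.
\]
The fibre over the vertex $0$ consists of the points $m=(x,-x)$. At such a point, $V_m$ is tangent to this fibre, $Q=0$, and the image of $d\Phi_m$ is $x^\perp$. By Proposition \ref{jet},
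\[
C_m=\Big\{(a,b):\ b\geq0,\ |a|\leq b\sqrt{1-x_3^2}\Big\}.
\]
So $F$ is open at $(x,-x)$ exactly when $x$ lies on the equator.
\end{example}

\begin{example}[Flags in $\mathbb C^3$]\label{flags}
Let $M$ be the set of Hermitian $3\times3$ matrices $A$ with eigenvalues $1,0,-1$. The Gelfand--Zeitlin system is $F=(A_{11},\lambda_1,\lambda_2)$, where $\lambda_1\geq\lambda_2$ are the eigenvalues of the upper left $2\times2$ block. The fibre $F^{-1}(0)$ is the $3$-sphere on which this block vanishes and $|A_{13}|^2+|A_{23}|^2=1$.

For $0<\varepsilon<1$, the points $(\varepsilon,\varepsilon,0)$ and $(0,\varepsilon,0)$ lie in $\Delta$. Over them the block is $\operatorname{diag}(\varepsilon,0)$ and $\operatorname{diag}(0,\varepsilon)$ respectively. The equation $\det A=0$ forces $A_{23}=0$ in the first case and $A_{13}=0$ in the second. As $\varepsilon\to0$, these two families of fibres approach disjoint circles in the $3$-sphere. Thus $F$ is open at no point of $F^{-1}(0)$, and it has no continuous section near $0$.
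\end{example}

\begin{example}[Gelfand--Zeitlin systems on coadjoint orbits]\label{gz}
The Gelfand--Zeitlin systems on $U(n)$ and $SO(n)$ coadjoint orbits are completely integrable \cite{gs1,pabiniak}, so Theorem \ref{integrable} applies. Apart from points, the orbits on which they are open are exactly
\begin{itemize}
\item the $U(n)$ orbits that are projective spaces,
\item the $SO(3)$ orbits, and
\item the $SO(4)$ orbits with non-zero Pfaffian.
\end{itemize}

Consider first a $U(n)$ orbit. Suppose that it has three distinct eigenvalues $a>b>c$, or two distinct eigenvalues $a>b$ that both have multiplicity at least two. Then it contains a block diagonal matrix whose first block is, respectively,
\[
\begin{pmatrix}b&0&t\\0&b&0\\t&0&a+c-b\end{pmatrix}\text{ with }t^2=(a-b)(b-c),\quad\text{or}\quad
\frac12\begin{pmatrix}(a+b)I_2&(a-b)I_2\\(a-b)I_2&(a+b)I_2\end{pmatrix}.
\]
This matrix has a scalar upper left $2\times2$ block and is not fixed by $SU(2)$, so condition (5) fails. The remaining orbits consist of the matrices $aI+bzz^*$ with $|z|=1$. There $F$ is an affine function of the $|z_i|^2$, so it is smooth.

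Now view a non-zero element of $\mathfrak{so}(n)^*$ as a skew form. If $n\geq5$, or if $n=4$ and the form is degenerate, there is a $3$-dimensional isotropic subspace that is not contained in the kernel. So the orbit contains a matrix that has zero upper left $3\times3$ block and is not fixed by $SO(3)$, and condition (5) fails. If $n=4$ and the form is non-degenerate, this block never vanishes, so $F$ is smooth. If $n=3$, then $F$ is linear.
\end{example}

The last example shows that integrability is needed in Theorem \ref{integrable}.

\begin{example}[Cotangent bundles]
Use $\mathfrak{so}(2)\subseteq\mathfrak{so}(3)$ on $T^*SO(3)$ and on $T^*S^2$. In both cases $F=(\Phi_3,|\Phi|)$ is proper and not smooth, with image $\{|a|\leq b\}$. On $T^*SO(3)$ the map $\Phi$ is a submersion, and $\xi\mapsto(\xi_3,|\xi|)$ is open onto its image, so $F$ is open. On $T^*S^2$ the map $F$ is completely integrable and not smooth, so it is not open. In general, therefore, the image alone does not decide openness, and one needs the cones $C_m$ of Theorem \ref{main}(2).
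\end{example}

\end{document}
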